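\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\gra}[2]{\mathrm{Gr}_{#2}(#1)}
\newcommand{\ima}[2]{\mathcal{R}_{#2}(#1)}
\newcommand{\dpsi}[1]{\dim_{\Psi,H}(#1)}

\begin{document}

\title{\bf A short proof of the dimension formulas for\\
fractional Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $d$-dimensional fractional Brownian motion and let $f$ be a Borel
drift. Peres and Sousi determined the Hausdorff dimensions of the graph and the
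image of $X+f$ over a Borel set from the parabolic dimension of the graph of
$f$. We give a short proof of their theorem in its full generality. Both lower
bounds are read off from one double integral, with no division into cases. The
only facts used about $X$ are that its paths are H\"older continuous and that
its normalized increments have bounded densities.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G22; Secondary 28A78, 60G17.
\end{abstract}

\section{Introduction}

Let $X$ be a fractional Brownian motion in $\R^d$ with Hurst index $H\in(0,1)$,
and let $f:[0,1]\to\R^d$ be Borel. The Hausdorff dimensions of the graph and the
image of $X+f$ were found by Peres and Sousi~\cite{PS16}. This note is motivated
by two questions about their argument.
\begin{enumerate}
\item The graph and the image are handled there by separate energy estimates,
and the estimate for the graph splits into two cases. Can one estimate do all of
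this work?
\item Those estimates use the Gaussian tail to compare the increments of $X$
with the increments of $f$. Can this comparison be avoided?
\end{enumerate}
The answer to both is yes. To state the theorem we need some notation.

Given $g:[0,1]\to\R^d$ and $A\subseteq[0,1]$, put
$\gra{g}{A}=\{(t,g(t)):t\in A\}$ and $\ima{g}{A}=g(A)$. Hausdorff dimension is
denoted by $\dim$. It is the same for all norms on a Euclidean space, and we use
the maximum norm $\norm{\cdot}$ throughout.

\begin{definition}
A \emph{parabolic rectangle of width $\delta>0$} is a set of the form
$[a,a+\delta]\times\prod_{i=1}^d[b_i,b_i+\delta^H]$. For
$E\subseteq\R_+\times\R^d$ and $\beta>0$, let $\Psi_H^\beta(E)$ be the infimum
of $\sum_j\delta_j^\beta$ over all countable covers of $E$ by parabolic
rectangles, where the $\delta_j$ are their widths. The \emph{$H$-parabolic
Hausdorff dimension} of $E$ is
\[
\dpsi{E}=\inf\{\beta>0:\Psi_H^\beta(E)=0\}\in[0,1+dH].
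\]
\end{definition}

\begin{theorem}[Peres and Sousi {\cite[Theorem~1.2]{PS16}}]\label{thm:main}
Suppose that $f:[0,1]\to\R^d$ and $A\subseteq[0,1]$ are Borel, and put
$\alpha=\dpsi{\gra{f}{A}}$. With probability one,
\[
\dim(\gra{X+f}{A})=\min\{\alpha/H,\ \alpha+d(1-H)\}
\quad\text{and}\quad
\dim(\ima{X+f}{A})=\min\{\alpha/H,\ d\}.
\]
\end{theorem}

\begin{remark}
The first formula is a weighted average of $\alpha/H$ and the second:
\begin{equation}\label{eq:average}
\min\{\alpha/H,\ \alpha+d(1-H)\}
=H\cdot\frac{\alpha}{H}+(1-H)\min\{\alpha/H,\ d\}.
\end{equation}
This suggests obtaining the lower bound for the graph by interpolation, and that
is what we do.
\end{remark}

The proof, given in Section~\ref{sec:proof}, rests on two standard properties of
$X$.
\begin{itemize}
\item[(H)] Almost surely, for each $h\in(0,H)$ there is a finite $L$ such that
$\norm{X_t-X_s}\le L|t-s|^h$ for all $s,t\in[0,1]$; see
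\cite[Chapter~18]{Kahane}.
\item[(D)] The vectors $(X_t-X_s)/|t-s|^H$, $s\ne t$, have densities bounded by
a common constant $b$. Indeed, each is a standard Gaussian vector.
\end{itemize}
By (H), adding $X$ to $f$ changes parabolic distances on the graph only slightly.
By (D), the parabolic distance between two points of the \emph{new} graph is
seldom much larger than the distance between their space coordinates. The second
statement is uniform in the drift, because translating a density does not change
its supremum. Together they give the finiteness of one integral,
\eqref{eq:key} below, which dominates the energies of both the image and the
graph.

\noindent{\bf Related work.}
For $f=0$ the theorem is classical; see Kahane~\cite[Chapter~18]{Kahane}.
Parabolic Hausdorff measures with $H=1/2$ go back to Kaufman~\cite{Kaufman} and
to Taylor and Watson~\cite{TW}. The closest work is the original proof
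in~\cite{PS16}. It bounds the kernel $\E{(|X_t+u|^2+t^2)^{-\gamma/2}}$ in three
regimes, sums over pairs of parabolic rectangles separately for $\alpha<dH$ and
$\alpha>dH$, estimates a second kernel for the image, and finally passes from
bounded to unbounded~$f$. None of these steps is needed here. Kern and
Pleschberger~\cite{KP} adapted that method to stable processes, and Erraoui and
Hakiki~\cite{EH} used a similar decomposition to show that the image has positive
Lebesgue measure when $\alpha>dH$. Packing dimension was treated by
Balka~\cite{Balka}.

Several ingredients below are borrowed. The upper bound is the covering argument
of \cite[Lemmas~2.1 and~2.2]{PS16}, done in one step. The idea that a H\"older
perturbation almost preserves parabolic geometry comes from the second of these
lemmas, and the plan of pushing forward a parabolic Frostman measure is also that
of~\cite{PS16}. The metric form~\eqref{eq:metric} of parabolic dimension can be
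found in~\cite{EH}, and Lemma~\ref{lem:ratio} is the familiar negative moment
bound for a bounded density. Our contribution is to combine these through
\eqref{eq:J} and~\eqref{eq:key}. No result of~\cite{PS16} is assumed.

\section{Dimension of $\gra{X+f}{A}$ and $\ima{X+f}{A}$}\label{sec:proof}

Throughout this section $f$, $A$ and $\alpha$ are as in Theorem~\ref{thm:main}.
The symbol $\lesssim$ denotes an inequality up to a finite factor, which may
depend on the exponents and on the sample path, but not on the points or covers
under consideration. We begin with the upper bound, which is deterministic.

\begin{lemma}\label{lem:upper}
Let $0<h\le H$ and let $g:[0,1]\to\R^d$ satisfy $\norm{g(t)-g(s)}\le L|t-s|^h$
for all $s,t$. Then
\[
\dim(\gra{g+f}{A})\le\min\{\alpha/h,\ \alpha+d(1-h)\}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Given $\beta>\alpha$ and $\varepsilon\in(0,1)$, cover $\gra{f}{A}$ by parabolic
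rectangles $Q_j$ of widths $\delta_j<1$ with $\sum_j\delta_j^\beta<\varepsilon$.
On the set $A_j=\{t\in A:(t,f(t))\in Q_j\}$, the time $t$ varies by at most
$\delta_j$, and each coordinate of $g+f$ varies by at most
$\delta_j^H+L\delta_j^h\le(1+L)\delta_j^h$. So $\gra{g+f}{A_j}$ has diameter
$\lesssim\delta_j^h$, and it can also be covered by
$\lesssim\delta_j^{-d(1-h)}$ cubes of side $\delta_j$. Hence the Hausdorff
contents of $\gra{g+f}{A}$ in dimensions $\beta/h$ and $\beta+d(1-h)$ are both
$\lesssim\sum_j\delta_j^\beta<\varepsilon$. Let $\varepsilon\downarrow0$ and then
$\beta\downarrow\alpha$.
\end{proof}

For the lower bound we recall two general facts. The first is the energy method;
see \cite[Theorem~8.7]{Mattila}.

\begin{theorem}[Energy method]\label{thm:energy}
If a compact set $F\subseteq\R^n$ carries a Borel probability measure $\nu$ with
$\iint\norm{v-w}^{-\gamma}\,d\nu(v)\,d\nu(w)<\infty$ for some $\gamma>0$, then
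$\dim(F)\ge\gamma$.
\end{theorem}

The second is Frostman's lemma. For metric spaces it is due to
Howroyd~\cite{Howroyd}; see also \cite[Theorem~8.17]{Mattila} for the compact
case. The proof in~\cite{PS16} likewise takes its parabolic version
\cite[Lemma~4]{TW} as given.

\begin{theorem}[Frostman's lemma]\label{thm:frostman}
Let $E$ be a Borel subset of a complete separable metric space, with Hausdorff
dimension greater than $\kappa>0$. Then there are a compact set $K\subseteq E$,
a Borel probability measure $\mu$ on $K$ and a constant $c$ such that every ball
of radius $\delta>0$ has $\mu$-measure at most $c\delta^\kappa$.
\end{theorem}

We apply it to the metric
\begin{equation}\label{eq:metric}
\rho\big((s,x),(t,y)\big)=\max\{|t-s|^H,\ \norm{y-x}\}
\end{equation}
on $\R_+\times\R^d$, which is complete and induces the usual topology. A set has
$\rho$-diameter at most $\delta^H$ exactly when it fits in a parabolic rectangle
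of width $\delta$. So the Borel set $\gra{f}{A}$ has Hausdorff dimension
$\alpha/H$ in this metric. Given $0<\beta<\alpha/H$, Theorem~\ref{thm:frostman}
with $\kappa\in(\beta,\alpha/H)$ yields a non-atomic probability measure $\mu$ on
a compact set $K\subseteq\gra{f}{A}$ such that
\begin{equation}\label{eq:mu}
\iint\rho(p,q)^{-\beta}\,d\mu(p)\,d\mu(q)
\le 1+\sum_{k\ge0}2^{(k+1)\beta}\,c\,2^{-k\kappa}<\infty .
\end{equation}

The next lemma is the only probabilistic estimate that we need.

\begin{lemma}\label{lem:ratio}
For each $\theta\in(0,d)$ there is a finite $C$ such that, for all $s\ne t$ and
all $u\in\R^d$,
\[
\E{\max\Big\{1,\ \frac{|t-s|^H}{\norm{X_t-X_s+u}}\Big\}^{\theta}}\le C.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
By (D), the density of $(X_t-X_s+u)/|t-s|^H$ is at most $b$. So we can take
$C=1+b\int_{\norm{v}\le1}\norm{v}^{-\theta}\,dv$, which is finite because
$\theta<d$.
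\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
(upper bounds)

By (H), almost surely Lemma~\ref{lem:upper} applies to $g=X$ for every $h<H$.
Letting $h\uparrow H$ gives the upper bound for the graph. The image is a
projection of the graph and lies in $\R^d$, so its dimension is at most
$\min\{\alpha/H,d\}$.

\noindent(lower bounds)

We may assume that $\alpha>0$. Fix
\[
0<\theta<\gamma<\beta<\alpha/H\quad\text{with}\quad\theta<d,
\]
and take $K$ and $\mu$ as in~\eqref{eq:mu}. The continuous map
$S(t,y)=(t,y+X_t)$ sends $K$ onto a compact subset of $\gra{X+f}{A}$. For
$p=(s,x)$ and $q=(t,y)$ in $K$, we measure the separation of $S(p)$ and $S(q)$ in
three ways:
\[
z=\norm{X_t-X_s+y-x},\qquad
r=\max\{|t-s|^H,\ z\},\qquad
\ell=\max\{|t-s|,\ z\}.
\]
These are the distance between their space coordinates, their parabolic distance,
and their ordinary distance. We abbreviate $\rho(p,q)$ to $\rho$, and all double
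integrals below are with respect to $d\mu(p)\,d\mu(q)$.

Since $\mu$ has no atoms and is carried by a graph, $s\ne t$ for
$\mu\otimes\mu$-almost every pair. For such a pair, Lemma~\ref{lem:ratio} with
$u=y-x$ says that $\E{(r/z)^\theta}\le C$. By Tonelli's theorem
and~\eqref{eq:mu},
\begin{equation}\label{eq:J}
\iint (r/z)^{\theta}\,\rho^{-\beta}<\infty\qquad\text{almost surely.}
\end{equation}

The rest of the argument is deterministic. Fix a path that
satisfies~\eqref{eq:J} and is H\"older continuous with exponent
$h=H\gamma/\beta<H$ and some constant $L$. As $S(K)$ is compact, $z$ and $r$ are
bounded on $K\times K$. The triangle inequality gives
$\norm{y-x}\le z+L|t-s|^h$, and so
\[
\rho\le r+L\,r^{\gamma/\beta}\lesssim r^{\gamma/\beta}.
\]
Thus $r^{-\gamma}\lesssim\rho^{-\beta}$, and~\eqref{eq:J} implies
\begin{equation}\label{eq:key}
\iint\frac{1}{z^{\theta}\,r^{\gamma-\theta}}<\infty .
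\end{equation}
Now $r\lesssim1$ and $z\le\ell$. Also $r\lesssim\ell^H$, because $z$ is bounded
and hence $z\lesssim z^H$. Therefore~\eqref{eq:key} gives both
\[
\iint\frac{1}{z^{\theta}}<\infty
\qquad\text{and}\qquad
\iint\frac{1}{\ell^{\,\theta+H(\gamma-\theta)}}<\infty .
\]
The second integral is an energy of the push-forward of $\mu$ under $S$. The
first is an energy of the projection of that measure to $\R^d$, which is carried
by a compact subset of $\ima{X+f}{A}$. By Theorem~\ref{thm:energy}, almost surely
\[
\dim(\ima{X+f}{A})\ge\theta
\qquad\text{and}\qquad
\dim(\gra{X+f}{A})\ge H\gamma+(1-H)\theta .
\]
Finally, let $\gamma\to\alpha/H$ and $\theta\to\min\{\alpha/H,d\}$ along a
sequence of admissible triples $(\theta,\gamma,\beta)$. In view
of~\eqref{eq:average}, the limits are the two required lower bounds.
\end{proof}

\begin{remark}
Since only (H) and (D) were used, Theorem~\ref{thm:main} holds for every process
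in $\R^d$ that has these two properties for some $H\in(0,1]$. The process need
not be Gaussian or self-similar, and its increments need not be stationary.
\end{remark}

\end{document}
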